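\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}

\title[Dominance of positivity for higher order Green functions]{The elliptic operators whose Green functions are dominantly positive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B51; Secondary 35J40, 35A08, 52A21}

\begin{document}

\begin{abstract}
The biharmonic Green function of a smooth bounded domain may change sign, but it obeys the same two-sided estimate as in a ball once a regular term of rank one is added. We determine all elliptic operators with this property under Dirichlet boundary conditions, for every order and in every dimension. For a constant principal symbol $P$, the property holds if and only if the Fourier transform of $-\log P$ is positive away from the origin. If that transform takes a negative value, then in every smooth bounded domain the negative part of the Green function is as singular as the positive part. All operators in the plane and all products of second order operators satisfy the condition. Uniformly convex symbols satisfy it in dimension three, but need not do so in any higher dimension. We also characterise the operators whose Green function is nonnegative in every half space.
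\end{abstract}

\maketitle

\section{Introduction}

In a smooth bounded domain, the Green function of a coercive second order operator with smooth coefficients is positive and comparable with that of the Laplacian. For operators of order $2m\ge4$ under Dirichlet boundary conditions, positivity is exceptional. Boggio \cite{Boggio} proved it for $(-\Delta)^m$ in balls, and his formula also covers half spaces, but it fails for $\Delta^2$ already in eccentric ellipses; see \cite{GGS} for the history. Write $d(x)=\operatorname{dist}(x,\partial\Omega)$ for $x\in\Omega\subset\R^n$. By \cite{GS}, Boggio's function is comparable with
\[
H_\Omega(x,y):=\begin{cases}
\displaystyle |x-y|^{2m-n}\min\Big\{1,\frac{d(x)^md(y)^m}{|x-y|^{2m}}\Big\}&\text{if } n>2m,\\[3mm]
\displaystyle \log\Big(1+\frac{d(x)^md(y)^m}{|x-y|^{2m}}\Big)&\text{if } n=2m,\\[3mm]
\displaystyle \big(d(x)d(y)\big)^{m-n/2}\min\Big\{1,\frac{(d(x)d(y))^{n/2}}{|x-y|^{n}}\Big\}&\text{if } n<2m.
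\end{cases}
\]
What may survive in other domains is the \emph{dominance of positivity}: there are $c_1\ge0$ and $c_2>0$ such that the Green function $G$ satisfies
\begin{equation}\label{main}
c_2^{-1}H_\Omega(x,y)\le G(x,y)+c_1\,d(x)^md(y)^m\le c_2\,H_\Omega(x,y)
\qquad\text{for all }x\ne y\text{ in }\Omega .
\end{equation}
This says that all the singular behaviour of $G$, up to the boundary, is positive.

Grunau, Robert and Sweers \cite{GRS} proved \eqref{main} for $\Delta^2$ in $C^{4,\gamma}$-domains, building on \cite{GR}. Pulst \cite{Pulst} extended it to $(-\Delta)^m$ with lower order terms, and Grunau \cite{Grunau} to principal parts which are a power of one second order operator. In the opposite direction, the fundamental solution itself may change sign at its pole. Examples with $n\ge2m+3$ are due to Maz'ya and Nazarov \cite{MN} and Davies \cite{Davies}. Grunau, Romani and Sweers \cite{GRoS} found examples with $n=2m+2$, and showed that there are none with $n=2m$ or $n=2m+1$. These results leave open which operators satisfy \eqref{main}. They do not decide it, for instance, for an anisotropic plate. We give a necessary and sufficient condition.

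Throughout, $n\ge2$, $m\ge1$, $0<\gamma<1$, and $\Omega\subset\R^n$ is a bounded $C^{m,\gamma}$-domain. An \emph{elliptic symbol} is a real homogeneous polynomial $P$ of degree $2m$ which is positive on $\R^n\setminus\{0\}$. We call
\[
Lu=\sum_{|\alpha|,|\beta|\le m}(-1)^{|\alpha|}\partial^\alpha\big(a_{\alpha\beta}\,\partial^\beta u\big),
\qquad a_{\alpha\beta}\in C^{0,\gamma}(\overline\Omega,\R),
\]
\emph{admissible} if $P_x(\xi)=\sum_{|\alpha|=|\beta|=m}a_{\alpha\beta}(x)\xi^{\alpha+\beta}$ is an elliptic symbol for each $x\in\overline\Omega$, and $L$ is injective on $H^m_0(\Omega)$. By G\aa rding's inequality and the Fredholm alternative, $L$ and its adjoint $L^*$ are then isomorphisms from $H_0^m(\Omega)$ onto $H^{-m}(\Omega)$. The Green function $G$ is the kernel of $L^{-1}$. The operator $P(D)$, $D=-i\nabla$, is admissible for every elliptic symbol $P$.

With $\mathcal Ff(\xi)=\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, we define
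\begin{equation}\label{defk}
k_P:=-\mathcal F^{-1}(\log P)\qquad\text{on }\R^n\setminus\{0\}.
\end{equation}
This is a smooth, real, even function, homogeneous of degree $-n$. Our main result is that its sign decides the question, independently of the domain and of the lower order terms.

\begin{theorem}\label{thm:main}
Let $L$ be admissible in $\Omega$ with constant principal symbol $P$.
\begin{enumerate}
\item[(i)] Estimate \eqref{main} holds if and only if $k_P>0$ on $\R^n\setminus\{0\}$.
\item[(ii)] One has $k_P\ge0$ if and only if for each $\varepsilon>0$ there is $C_\varepsilon$ such that
$G(x,y)\ge-\varepsilon H_\Omega(x,y)-C_\varepsilon\, d(x)^md(y)^m$ for all $x\neq y$.
\item[(iii)] If $k_P$ takes a negative value, then there are $c>0$ and points $x_j\ne y_j$ in $\Omega$ with $|x_j-y_j|\to0$ such that
\[
G(x_j,y_j)\le-c\,H_\Omega(x_j,y_j),\qquad \frac{G(x_j,y_j)}{d(x_j)^md(y_j)^m}\to-\infty .
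\]
\end{enumerate}
For an admissible operator with variable leading coefficients, \eqref{main} holds whenever $k_{P_x}>0$ for all $x\in\overline\Omega$.
\end{theorem}

A condition which is both necessary and sufficient for variable coefficients is given in Theorem~\ref{thm:var}. The function $k_P$ enters as follows. Near a boundary point with unit normal $\nu$, and for $d(x),d(y)\ll|x-y|\ll1$, the leading term of $G(x,y)$ is
\[
\frac{k_P(x-y)}{(m!)^2P(\nu)}\;d(x)^md(y)^m .
\]
The same function $k_P$ appears for all normals $\nu$, and this gives necessity. The converse rests on the following form of Boggio's theorem.

\begin{theorem}\label{thm:half}
For an elliptic symbol $P$ the following are equivalent.
\begin{enumerate}
\item[(a)] The Dirichlet Green function of $P(D)$ is nonnegative in every half space.
\item[(b)] $k_P\ge0$.
\item[(c)] On $\Sph$, $P$ is a uniform limit of products $Q_1^{s_1}\cdots Q_N^{s_N}$, where the $Q_l$ are positive definite quadratic forms, $s_l>0$ and $\sum s_l=m$.
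\end{enumerate}
\end{theorem}

The equivalence of (b) and (c) is known in convex geometry. Kalton, Koldobsky, Yaskin and Yaskina \cite{KKYY} express these conditions by saying that $(\R^n,P^{1/(2m)})$ \emph{embeds in $L_0$}. The new point is the equivalence with (a). The criterion is easy to apply.

\begin{corollary}\label{cor}
Estimate \eqref{main} holds for an admissible operator in each of these cases:
\begin{enumerate}
\item[(i)] $n=2$;
\item[(ii)] every $P_x$ is a product of positive definite quadratic forms;
\item[(iii)] $n=3$ and every $P_x$ has a positive definite Hessian on $\R^3\setminus\{0\}$.
\end{enumerate}
On the other hand, write $\xi=(\xi',\xi_n)$ and $P_b(\xi)=|\xi'|^4+2b|\xi'|^2\xi_n^2+\xi_n^4$ with $b>-1$.
\begin{enumerate}
\item[(iv)] $P_b(D)$ satisfies \eqref{main} if and only if $b>\cos\frac{\pi}{n-1}$. If $b<\cos\frac\pi{n-1}$, then $k_{P_b}$ takes negative values.
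\item[(v)] For all $m\ge2$ and $n\ge3$ there is an elliptic symbol $P$ of degree $2m$ for which $k_P$ takes negative values.
\end{enumerate}
\end{corollary}

Thus \emph{all} admissible operators of order $2m$ in $n$ variables satisfy \eqref{main} exactly when $m=1$ or $n=2$. The failure starts in dimension three, well before the fundamental solution can change sign at its pole. By (iv) with $0<b<\frac12$, statement (iii) is false for every $n\ge4$. For the symbols in (v), no choice of a smooth bounded domain and of lower order terms makes the Dirichlet problem positivity preserving. For $k_P>0$ the situation is the opposite.

\begin{theorem}\label{thm:pot}
Let $\Omega$ be a bounded $C^\infty$-domain and $P$ an elliptic symbol. Then $k_P>0$ if and only if there is $V\in C^\infty(\overline\Omega)$ such that $P(D)+V$ is admissible and its Green function satisfies $c^{-1}H_\Omega\le G\le c\,H_\Omega$ for some $c>0$.
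\end{theorem}

For $\Delta^2$, such a maximum principle was discovered by Schnieders and Sweers \cite{SS1,SS2}, and we follow their strategy to deduce Theorem~\ref{thm:pot} from \eqref{main}. We do not know whether $k_P>0$ implies that $P(D)$ itself preserves positivity in some bounded domain. All constants in our estimates depend on $\Omega$; in high dimensions this cannot be avoided even for $(-\Delta)^m$, see \cite{Li}.

Section~\ref{sec:half} contains the main idea. There we write the Green function of a half space in terms of one of the Poisson kernels of \cite{ADN}, by the Wiener--Hopf method (see \cite{Eskin}). We then show that this kernel is a convolution exponential of $k_P$. The latter step is modelled on the fluctuation theory of L\'evy processes, see \cite[Chapter 9]{Sato}. The passage to bounded domains in Sections~\ref{sec:blow} and~\ref{sec:proof} uses rescaling, as in \cite{GR,GRS}. We identify the limits in the energy space, so that no pointwise bounds for $G$ are needed in advance.

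\section{Some auxiliary results in the half space}\label{sec:half}

\begin{lemma}\label{lem:k}
The function $k_P$ is smooth, real, even and homogeneous of degree $-n$. There is $c\in\R$ such that
\begin{equation}\label{rep}
\log P(\xi)=c+\int_{\Sph}\log|\xi\cdot\theta|\,k_P(\theta)\,d\theta,
\qquad \int_{\Sph}k_P\,d\theta=2m .
\end{equation}
Moreover $k_{P_1P_2}=k_{P_1}+k_{P_2}$. For $Q(\xi)=\xi\cdot A\xi$ with $A$ symmetric and positive definite,
\begin{equation}\label{kQ}
k_Q(x)=c_n(\det A)^{-1/2}(x\cdot A^{-1}x)^{-n/2},\qquad c_n=2/|\Sph| .
\end{equation}
\end{lemma}

\begin{proof}
Let $T=-\mathcal F^{-1}\log P\in\mathcal S'(\R^n)$. It is real and even. The Fourier transform of $x_lT$ is $-i\partial_l\log P$, which is homogeneous of degree $-1$ and smooth away from $0$. So $x_lT$ is homogeneous of degree $1-n$ and smooth away from $0$; see \cite[Section 7.1]{Hormander}. This proves the first assertion. It also shows that $x_lT$ is the locally integrable function $x_lk_P$.

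The distribution $\varphi\mapsto\int(\varphi(x)-\varphi(0)1_{\{|x|<1\}})k_P(x)\,dx$ agrees with $T$ away from $0$. Its Fourier transform is
\[
\int_{\Sph}k_P(\theta)\int_0^\infty\big(\cos(r\xi\cdot\theta)-1_{\{r<1\}}\big)\frac{dr}r\,d\theta
=\text{const}-\int_{\Sph}\log|\xi\cdot\theta|\,k_P(\theta)\,d\theta .
\]
This differs from $-\log P$ by a polynomial of at most logarithmic growth, that is, by a constant. Scaling $\xi$ gives the second identity in \eqref{rep}. Formula \eqref{kQ} follows from it by rotation invariance if $A$ is the identity, and then by a linear change of variables. Additivity is clear from \eqref{defk}.
\end{proof}

Every half space can be moved to $\HH=\{x=(x',x_n):x_n>0\}$, and $k_P$ rotates with $P$. For $\xi'\ne0$ let $\tau_1(\xi'),\dots,\tau_m(\xi')$ be the roots of $P(\xi',\cdot\,)$ in the upper half plane, repeated according to multiplicity, and let $\tau_l(0)=0$. Then $c|\xi'|\le\operatorname{Im}\tau_l\le|\tau_l|\le C|\xi'|$, and on $\R^n$
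\[
P=\sigma|P_+|^2,\qquad\text{where}\quad \sigma:=P(e_n),\quad P_+(\xi',\tau):=\prod_{l=1}^m i\big(\tau-\tau_l(\xi')\big).
\]
We denote the Fourier transform in $x'$ by a tilde. Put $E_l(t)=e^{i\tau_lt}1_{\{t>0\}}$ and define $K$ on $\R^n$ by
\[
\tilde K(\xi',\cdot\,)=E_1*\dots*E_m .
\]
Thus $K=0$ for $x_n<0$. For $\xi'\neq0$, the Fourier transform of $\tilde K(\xi',\cdot\,)$ is $1/P_+(\xi',\cdot\,)$. The function $K$ is real, because the roots belonging to $-\xi'$ are the numbers $-\overline{\tau_l(\xi')}$.

\begin{lemma}\label{lem:K}
In $\HH$ one has $K(x)=x_n^m\,\Phi(x)$, where $\Phi$ is smooth on $\overline\HH\setminus\{0\}$ and homogeneous of degree $-n$. Moreover,
\begin{gather}
\tilde k_P(\xi',t)=\frac1t\sum_{l=1}^m e^{i\tau_l(\xi')t}\qquad\text{for } t>0,\label{ktilde}\\
\Phi(x',0)=\frac1{m!}\,k_P(x',0)\qquad\text{for } x'\ne0.\label{trace}
\end{gather}
\end{lemma}

\begin{proof}
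The Fourier transform of $x_nk_P$ is
\[
-i\partial_\tau\log P=-i\sum_l\Big(\frac1{\tau-\tau_l}+\frac1{\tau-\overline{\tau_l}}\Big).
\]
Inverting in $\tau$ by residues gives \eqref{ktilde} for $\xi'\ne0$. Since $k_P(\cdot\,,t)$ is integrable, the case $\xi'=0$ follows by continuity.

For $t>0$ we have
\[
\tilde K(\xi',t)=t^{m-1}\int_\Sigma e^{it\sum\lambda_l\tau_l}\,d\lambda=\frac1{2\pi}\oint\frac{e^{i\tau t}}{P_+(\xi',\tau)}\,d\tau .
\]
Here $\Sigma=\{\lambda_l\ge0,\ \sum\lambda_l=1\}$ carries the uniform measure of mass $1/(m-1)!$, and the contour surrounds the $\tau_l$ in the upper half plane. The first expression shows that $K$ is homogeneous of degree $m-n$. It also shows that the frequencies $|\xi'|\le2$ contribute a function which is smooth on $\overline\HH$. The coefficients of $P_+$ are smooth in $\xi'\ne0$, because the $\tau_l$ are separated from their conjugates. So the second expression and homogeneity give
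\[
|\partial_{\xi'}^\alpha\partial_t^q\tilde K(\xi',t)|\le C_{\alpha,q}\,|\xi'|^{q+1-m-|\alpha|}e^{-ct|\xi'|}.
\]
Using the exponential decay for $x_n>0$ and integration by parts in $\xi'$ for $x'\ne0$, we find that $K$ is smooth on $\overline\HH\setminus\{0\}$.

By the first expression, $\partial_t^q\tilde K(\xi',0+)$ equals $0$ for $q<m-1$, equals $1$ for $q=m-1$, and equals $i\sum\tau_l$ for $q=m$. Hence $\partial_n^qK(x',0+)=0$ for $q<m$ and $x'\ne0$, so that $K=x_n^m\Phi$ with $\Phi$ as stated. Also, $m!\,\Phi(\cdot\,,0)$ agrees on $\{x'\neq0\}$ with the inverse transform of $i\sum\tau_l$. By \eqref{ktilde}, that inverse transform is the limit in $\mathcal S'(\R^{n-1})$ of $k_P(\cdot\,,t)-\frac mt\delta_0$ as $t\downarrow0$. This proves \eqref{trace}.
\end{proof}

So the boundary values of $\Phi$ are given by $k_P$. The next lemma shows that $k_P$ controls the sign of $\Phi$ inside $\HH$ as well.

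\begin{lemma}\label{lem:pos}
If $k_P\ge0$, then $\Phi\ge0$. If $k_P>0$, then $\Phi>0$ on $\overline\HH\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $k_P\ge0$. For $\varepsilon>0$ the function $\Lambda_\varepsilon(x)=e^{-x_n}k_P(x)1_{\{x_n>\varepsilon\}}$ is nonnegative and integrable. Hence
\[
\mu_\varepsilon=e^{-\int\Lambda_\varepsilon}\Big(\delta_0+\Lambda_\varepsilon+\frac1{2!}\Lambda_\varepsilon*\Lambda_\varepsilon+\dots\Big)
\]
is a probability measure on $\R^n$. By \eqref{ktilde} and Frullani's integral,
\[
\hat\mu_\varepsilon(\xi',\tau)=\exp\Big(\sum_l\int_\varepsilon^\infty\big(e^{-(1+i\tau-i\tau_l)t}-e^{-t}\big)\frac{dt}t\Big)
\longrightarrow\prod_l\frac1{1+i\tau-i\tau_l}
\]
as $\varepsilon\to0$. The convergence is pointwise and bounded, and the limit is the Fourier transform of the integrable function $e^{-x_n}K$. So $\mu_\varepsilon\to e^{-x_n}K$ in $\mathcal S'(\R^n)$, and $K\ge0$.

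Now let $k_P>0$, and put $M(x)=x_nk_P(x)1_{\{x_n>0\}}$. Since $tE_l=E_l*E_l$, we have $t\tilde K=\sum_lE_l*\tilde K$. By \eqref{ktilde} this means
\[
x_nK=M*K\qquad\text{almost everywhere}.
\]
As $K$ is nonnegative, homogeneous and not identically zero, $\int_{|z|<s}K(z)\,dz=c\,s^m$ with $c>0$. For $|z|<x_n/2$ we have $M(x-z)\ge c\,x_n|x|^{-n}$. Restricting the convolution to these $z$ gives $K(x)\ge c\,x_n^m|x|^{-n}$. By continuity, $\Phi\ge c|x|^{-n}$ on $\overline\HH\setminus\{0\}$.
\end{proof}

Let $\mathcal E$ be the space of all $u\in H^m_{\rm loc}(\R^n)$ which vanish outside $\HH$ and satisfy $\nabla^mu\in L^2$. By Hardy's inequality, cutting off, translating and mollifying, $C_c^\infty(\HH)$ is dense in $\mathcal E$ for the norm $\|\nabla^mu\|_2$. Therefore the equation $P(D)u=f$ in $\HH$ has at most one solution in $\mathcal E$. By the Green function of $\HH$ we mean the kernel of the corresponding solution operator.

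\begin{lemma}\label{lem:G}
The Green function of $P(D)$ in $\HH$ is
\begin{equation}\label{GH}
G_\HH(x,y)=\frac1\sigma\int_\HH K(x-w)K(y-w)\,dw .
\end{equation}
If $n>2m$, the fundamental solution $F=\mathcal F^{-1}(1/P)$ satisfies
\begin{equation}\label{F}
F(x-y)=\frac1\sigma\int_{\R^n}K(x-w)K(y-w)\,dw .
\end{equation}
\end{lemma}

\begin{proof}
Since $|K(z)|\le C(z_n)_+^m|z|^{-n}$, both integrals converge absolutely and are continuous for $x\ne y$. Let $f\in C_c^\infty(\HH)$ and put
\[
h_0(w)=\int K(x-w)f(x)\,dx,\qquad h=1_\HH h_0,\qquad u=\sigma^{-1}K*h .
\]
The function $h$ vanishes for large $w_n$ and is $O((1+|w|)^{-n})$, so $h\in L^1\cap L^2$. The function $u$ is locally bounded and vanishes outside $\HH$. In $\HH$ it equals $\int G_\HH(\cdot\,,y)f(y)\,dy$.

For $\xi'\ne0$, the Fourier transforms of $\tilde h_0(\xi',\cdot\,)$ and $\tilde u(\xi',\cdot\,)$ are $\hat f/\overline{P_+}$ and $\hat h/(\sigma P_+)$. As $|P_+(\xi)|\ge c|\xi|^m$, Plancherel's theorem gives $u\in\mathcal E$. Furthermore,
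\[
P(\xi',D_t)\tilde u=\overline{P_+}(\xi',D_t)\tilde h .
\]
The operator on the right is a differential operator in $t$. So for $t>0$ we may replace $\tilde h$ by $\tilde h_0$, and we obtain $\tilde f$. Thus $P(D)u=f$ in $\HH$, which proves \eqref{GH}.

If $n>2m$, then $1/P_+$ is locally square integrable. It is the Fourier transform of $K$, by dominated convergence applied to the transforms of $e^{-\varepsilon x_n}K$. So $\sigma^{-1}\int h_0^2=(2\pi)^{-n}\int|\hat f|^2/P$ for all real $f\in C_c^\infty(\R^n)$. Polarisation gives \eqref{F}.
\end{proof}

For $x\ne y$ in $\overline\HH$ we define a symmetric function $g$ by
\begin{equation}\label{g}
g(x,y)=\frac{G_\HH(x,y)}{x_n^my_n^m}\quad\text{if }x_ny_n>0,\qquad
g(x,y)=g(y,x)=\frac{\Phi(x-y)}{\sigma\,m!}\quad\text{if }y_n=0 .
\end{equation}
By \eqref{trace} this is consistent, and
\begin{equation}\label{gk}
g(x,y)=\frac{k_P(x-y)}{\sigma\,(m!)^2}\qquad\text{if }x_n=y_n=0 .
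\end{equation}
The kernel $K$ is integrable over $\{0<z_n<1\}$, with integral $\int_0^1\tilde K(0,t)\,dt=1/m!$. So if $h$ is bounded and continuous on a slab $\{0\le w_n\le\delta\}$ and $y_n=0$, then scaling and dominated convergence give
\[
s^{-m}\int_\HH K(y+se_n-w)h(w)\,dw\to\frac{h(y)}{m!}\qquad\text{as }s\downarrow0.
\]
We apply this to $h=h_0$ and to $h=K(x-\cdot\,)$ with $x\in\HH$, and use the continuity of $\Phi$. For $u=\int G_\HH(\cdot\,,x)f(x)\,dx$ with $f\in C_c^\infty(\HH)$ we obtain
\begin{align}
\lim_{s\downarrow0}\frac{u(y+se_n)}{(y_n+s)^m}&=\int_\HH g(x,y)\,x_n^mf(x)\,dx&&\text{for }y\in\overline\HH\setminus\operatorname{supp}f,\label{lim1}\\
\lim_{s\downarrow0}g(x+se_n,y)&=g(x,y)&&\text{for }x\ne y\text{ in }\overline\HH.\label{lim2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Lemma~\ref{lem:pos} and \eqref{GH} show that (b) implies (a). Conversely, if $G_\HH\ge0$, then $g\ge0$ everywhere by \eqref{lim2} and symmetry, and so $k_P\ge0$ on $\partial\HH\setminus\{0\}$ by \eqref{gk}. Every vector lies in the boundary of some half space through the origin. Hence (a) implies (b).

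Assume (b). In \eqref{rep} replace $\log|\xi\cdot\theta|$ by $\frac12\log((\xi\cdot\theta)^2+\varepsilon|\xi|^2)$. As $k_P$ is bounded, the error tends to zero with $\varepsilon$, uniformly for $\xi\in\Sph$. Approximating the measure $\frac12k_P\,d\theta$ by finitely many point masses of total mass $m$ gives (c). If (c) holds, the logarithms of the products converge to $\log P$ uniformly on $\R^n\setminus\{0\}$, hence in $\mathcal S'$. So (b) follows from \eqref{kQ}.
\end{proof}

\section{Auxiliary results in bounded domains}\label{sec:blow}

Let $L$ be admissible in $\Omega$. For $z\in\overline\Omega$ and $0<r\le\operatorname{diam}\Omega$ put $\Omega'=(\Omega-z)/r$. Let $L'$ be the operator in $\Omega'$ with coefficients $r^{2m-|\alpha|-|\beta|}a_{\alpha\beta}(z+r\,\cdot\,)$. Its Green function is
\[
G'(X,Y)=r^{n-2m}G(z+rX,z+rY).
\]
Functions in $H^m_0$ are extended by zero. We use the following facts. They hold equally for the adjoint, and their constants do not depend on $z$ and $r$.

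\smallskip
\noindent(F1) For $u\in H^m_0(\Omega')$,
\[
\|\nabla^mu\|_2\le C\sup\{\langle L'u,v\rangle: v\in H_0^m(\Omega'),\ \|\nabla^mv\|_2\le1\}.
\]
This is the invertibility of $L$, written in a scale invariant form.

\smallskip
\noindent(F2) If $d(z)\le4r$ or $n>2m$, then $\|u\|_{H^m(B_R(0))}\le C_R\|\nabla^mu\|_2$ for $u\in H_0^m(\Omega')$. In the first case this is Poincar\'e's inequality, since $|B_5(0)\setminus\Omega'|\ge c$. In the second it is Sobolev's inequality.

\smallskip
\noindent(F3) If $u\in H^m(\Omega'\cap B_{2\rho}(X))$ is a weak solution of $L'u=0$ with zero Dirichlet data on $\partial\Omega'\cap B_{2\rho}(X)$, then
\[
\|u\|_{C^{m,\gamma}(\overline{\Omega'}\cap B_\rho(X))}\le C_\rho\|u\|_{L^2(\Omega'\cap B_{2\rho}(X))}.
\]

\noindent(F4) If $B_2(0)\subset\Omega'$, $u\in H^m(B_2(0))$ and $2<p<\infty$, then
\[
\|u\|_{W^{m,p}(B_1(0))}\le C_p\big(\|L'u\|_{W^{-m,p}(B_2(0))}+\|u\|_{H^m(B_2(0))}\big).
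\]

The last two are the local Schauder and $L^p$ estimates for equations in divergence form; see \cite{ADN} and \cite[Chapter 6]{Morrey}. By the same theory, $(L^*)^{-1}$ maps $L^p(\Omega)$ boundedly into $C^m(\overline\Omega)$ for $n<p<\infty$. So for each $y\in\Omega$ the function $G(\cdot\,,y)\in L^{p'}(\Omega)$ is determined by
\begin{equation}\label{defG}
\int_\Omega G(x,y)f(x)\,dx=\big((L^*)^{-1}f\big)(y).
\end{equation}

\begin{lemma}\label{lem:far}
Away from $y$, the function $G(\cdot\,,y)$ is a $C^{m,\gamma}$ weak solution of $Lu=0$ with zero Dirichlet data. For each $\delta>0$ there is $C_\delta$ such that
\[
|G(x,y)|\le C_\delta\,d(x)^md(y)^m\qquad\text{if }|x-y|\ge\delta.
\]
If $n<2m$, then $G$ is bounded on $\Omega\times\Omega$.
\end{lemma}

\begin{proof}
Let $|x-y|\ge\delta=4\rho$, and let $f\in L^2(\Omega)$ vanish outside $B_{2\rho}(x)$. By (F3), $u=(L^*)^{-1}f$ is bounded in $C^{m,\gamma}(\overline\Omega\cap B_\rho(y))$ by $C\|f\|_2$. Let $\varphi_\varepsilon$ be mollifiers concentrating at $y$. By duality, the functions $L^{-1}\varphi_\varepsilon$ are bounded in $L^2(\Omega\cap B_{2\rho}(x))$, and hence in $C^{m,\gamma}(\overline\Omega\cap B_\rho(x))$. They converge to $G(\cdot\,,y)$ as distributions. This gives the first assertion.

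Taylor's formula at a boundary point nearest to $y$ gives $|u(y)|\le Cd(y)^m\|f\|_2$ if $d(y)<\rho$. For $d(y)\geq\rho$ this bound is trivial. So the norm of $G(\cdot\,,y)$ in $L^2(\Omega\cap B_{2\rho}(x))$ is at most $Cd(y)^m$. Applying (F3) and Taylor's formula at $x$ proves the estimate.

If $n<2m$, the Dirac masses $\delta_y$ form a bounded subset of $H^{-m}(\Omega)$, and $G(x,y)=\langle\delta_x,L^{-1}\delta_y\rangle$.
\end{proof}

In the next lemma, $g$ and $F$ belong to the symbol $P=P_{x_0}$. If $x_0\in\partial\Omega$, we rotate the coordinates so that $e_n$ is the interior unit normal at $x_0$.

\begin{lemma}\label{lem:blow}
Let $z_j\to x_0$ in $\overline\Omega$ and $0<r_j\to0$. Let $x_j=z_j+r_jX_j$ and $y_j=z_j+r_jY_j$ be points of $\Omega$ with $X_j\to X$ and $Y_j\to Y$.
\begin{enumerate}
\item[(a)] If $z_j\in\partial\Omega$ and $X\ne Y$, then $X,Y\in\overline\HH$ and
\[
\frac{r_j^{\,n}\,G(x_j,y_j)}{d(x_j)^md(y_j)^m}\to g(X,Y).
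\]
\item[(b)] If $n>2m$, $d(z_j)/r_j\to\infty$ and $X\ne Y$, then $r_j^{n-2m}G(x_j,y_j)\to F(X-Y)$.
\item[(c)] If $n<2m$, $z_j\in\partial\Omega$ and $X=Y\in\HH$, then $r_j^{n-2m}G(x_j,y_j)$ converges to a positive number.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Omega_j$, $L_j$, $G_j$ for the rescaled objects, and $d_j=\operatorname{dist}(\cdot\,,\partial\Omega_j)$. The leading coefficients of $L_j$ converge locally uniformly to $a_{\alpha\beta}(x_0)$, and all other coefficients converge to zero.

(a) The boundaries $\partial\Omega_j$ converge to $\partial\HH$ locally in $C^1$. We first make an observation. Suppose that functions $u_j$ are bounded in $C^{m,\gamma}(\overline{\Omega_j}\cap B_\rho(Z))$, have zero Dirichlet data, and converge to $u$ as distributions in $\HH\cap B_\rho(Z)$. If $Z_j\in\Omega_j$ and $Z_j\to Z$, then
\begin{equation}\label{obs}
\frac{u_j(Z_j)}{d_j(Z_j)^m}\to\lim_{s\downarrow0}\frac{u(Z+se_n)}{(Z\cdot e_n+s)^m}.
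\end{equation}
Indeed, $u_j\to u$ in $C^m_{\rm loc}(\HH\cap B_\rho(Z))$ by the Arzel\`a--Ascoli theorem, which settles the case $Z\in\HH$. Let $Z\in\partial\HH$. By Taylor's formula along the normal through $Z_j$, the left side equals $\partial_n^mu_j(Z_j)/m!+o(1)$. For fixed small $s>0$, this differs from $\partial_n^mu(Z+se_n)/m!$ by at most $Cs^\gamma+o(1)$. The same comparison for the derivatives of lower order shows that $u$ has zero Dirichlet data at $Z$. Letting $s\downarrow0$ gives \eqref{obs}.

Put $\rho=|X-Y|/4$. For $f\in L^2(\Omega_j\cap B_{2\rho}(X))$ let $u_j=(L_j^*)^{-1}f$. By (F1)--(F3),
\[
\|\nabla^mu_j\|_2+\|u_j\|_{C^{m,\gamma}(\overline{\Omega_j}\cap B_\rho(Y))}\le C\|f\|_2 .
\]
As in Lemma~\ref{lem:far}, it follows that $v_j:=G_j(\cdot\,,Y_j)/d_j(Y_j)^m$ is bounded in $L^2(\Omega_j\cap B_{2\rho}(X))$, and hence in $C^{m,\gamma}(\overline{\Omega_j}\cap B_\rho(X))$.

Now fix $f\in C_c^\infty(\HH\cap B_\rho(X))$. By (F2) the $u_j$ are bounded in $H^m_{\rm loc}(\R^n)$. Every weak limit point $u$ lies in $\mathcal E$ and solves $P(D)u=f$ in $\HH$. By uniqueness and Lemma~\ref{lem:G}, the whole sequence converges to $u=\int G_\HH(\cdot\,,x)f(x)\,dx$. From \eqref{defG}, \eqref{obs} and \eqref{lim1} we get
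\[
\int v_jf\,dx=\frac{u_j(Y_j)}{d_j(Y_j)^m}\to\int_\HH g(x,Y)\,x_n^mf(x)\,dx .
\]
So $v_j\to x_n^m\,g(\cdot\,,Y)$ as distributions in $\HH\cap B_\rho(X)$. Applying \eqref{obs} to $v_j$ and using \eqref{lim2}, we find $v_j(X_j)/d_j(X_j)^m\to g(X,Y)$. This is the assertion.

(b) Now every compact set lies in $\Omega_j$ for large $j$. We repeat the argument with $v_j=G_j(\cdot\,,Y_j)$, and with interior convergence in place of \eqref{obs}. By Sobolev's inequality, a weak limit point $u$ of $(L_j^*)^{-1}f$ lies in $L^{2n/(n-2m)}(\R^n)$. It solves $P(D)u=f$ in $\R^n$. So $u-F*f$ is a polynomial in that space, and it vanishes. Hence $v_j\to F(\cdot-Y)$ uniformly near $X$.

(c) Here $H^m_{\rm loc}$ embeds into a H\"older space. By (F1) and (F2), the functions $v_j=G_j(\cdot\,,Y_j)=L_j^{-1}\delta_{Y_j}$ have bounded norms $\|\nabla^mv_j\|_2$. They converge weakly in $H^m_{\rm loc}$, and locally uniformly, to the unique $v\in\mathcal E$ with $P(D)v=\delta_Y$ in $\HH$. Testing this equation with $v$ gives $v(Y)\ge c\|\nabla^mv\|_2^2>0$.
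\end{proof}

The conformal dimension needs a separate argument near the diagonal.

\begin{lemma}\label{lem:log}
Let $n=2m$ and $\kappa(y)=(2\pi)^{-n}\int_{\Sph}P_y(\theta)^{-1}\,d\theta$. There is a constant $C$ such that
\[
\Big|G(x,y)-\kappa(y)\log\frac{d(y)}{|x-y|}\Big|\le C\qquad\text{if }0<|x-y|\le d(y)/4 .
\]
\end{lemma}

\begin{proof}
We rescale with $z=y$ and $r=d(y)/4$. The operator $P_y(D)$ has a fundamental solution $F(X)=-\kappa(y)\log|X|+F_0(X)$, where $F_0$ is smooth away from $0$ and homogeneous of degree zero; see \cite[Section 7.1]{Hormander}. The $C^q(\Sph)$-norms of $F_0$ can be taken bounded uniformly in $y$.

Fix $\chi\in C_c^\infty(B_3(0))$ with $\chi=1$ on $B_2(0)$. We claim that $\psi:=L'(\chi F)-\delta_0$ is bounded in $W^{-m,p}(\R^n)$ for some $p>2$, uniformly in $y$. The part $P_y(D)(\chi F)-\delta_0$ is a bounded function. The part $(L'-P_y(D))(\chi F)$ is a sum of terms $\partial^\alpha f_{\alpha\beta}$ of three kinds:
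\begin{itemize}
\item if $|\alpha|=|\beta|=m$, then $|f_{\alpha\beta}|\le C|X|^{\gamma-m}$;
\item if $|\beta|<m$, then $|f_{\alpha\beta}|\le C|X|^{1/2-m}$;
\item if $|\alpha|<m=|\beta|$, then $|f_{\alpha\beta}|\le C|X|^{-m}$.
\end{itemize}
In the first two cases $f_{\alpha\beta}\in L^p$ for some $p>2$. In the third, $f_{\alpha\beta}\in L^q$ for all $q<2$, so $f_{\alpha\beta}\in W^{-1,p}$ for some $p>2$. This proves the claim.

Let $w=(L')^{-1}\psi\in H^m_0(\Omega')$. Since $\psi$ is supported in $B_3(0)$, (F1), (F2) and (F4) bound $w$ in $W^{m,p}(B_1(0))$. As $mp>n$, they bound it in $L^\infty(B_1(0))$. We have $L'(\chi F-w)=\delta_0$ and $\chi F\in W^{m,1}$. Testing with $(L'^*)^{-1}f\in C^m(\overline{\Omega'})\cap H_0^m(\Omega')$ and using \eqref{defG} shows that $G'(\cdot\,,0)=\chi F-w$. The estimate follows.
\end{proof}

\section{Proof of the main estimate}\label{sec:proof}

For $x_0\in\partial\Omega$ let $\Phi_{x_0}$ be the function of Lemma~\ref{lem:K} for the symbol $P_{x_0}$ and the interior tangent half space at $x_0$. For $n>2m$ and $x_0\in\overline\Omega$ let $F_{x_0}=\mathcal F^{-1}(1/P_{x_0})$.

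\begin{theorem}\label{thm:var}
For every admissible $L$ one has $|G|\le CH_\Omega$. Estimate \eqref{main} holds if and only if both of the following conditions are satisfied.
\begin{enumerate}
\item[(A)] For each $x_0\in\partial\Omega$, $\Phi_{x_0}>0$ on the closed half space without the origin.
\item[(B)] If $n>2m$, then $F_{x_0}>0$ on $\R^n\setminus\{0\}$ for each $x_0\in\overline\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider any sequence of pairs $x_j\ne y_j$ in $\Omega$, and abbreviate
\[
r_j=|x_j-y_j|,\qquad D_j=d(x_j)^md(y_j)^m,\qquad H_j=H_\Omega(x_j,y_j).
\]
The symbol $\asymp$ denotes comparability with constants independent of $j$. After passing to a subsequence, $x_j\to x_0\in\overline\Omega$ and we are in one of three cases.

\smallskip
\noindent{\it First case: $\inf r_j>0$, or $n<2m$, $r_j\to0$ and $x_0\in\Omega$.} Then $H_j\asymp D_j$, and $|G(x_j,y_j)|\le CD_j$ by Lemma~\ref{lem:far}.

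\smallskip
\noindent{\it Second case: $r_j\to0$ and $d(x_j)/r_j$ is bounded.} Then $H_j\asymp r_j^{-n}D_j$. We let $z_j$ be a boundary point nearest to $x_j$ and apply Lemma~\ref{lem:blow}(a). Along a subsequence, $r_j^nG(x_j,y_j)/D_j$ tends to $g(X,Y)$ for some $X,Y\in\overline\HH$ with $|X-Y|=1$.

\smallskip
\noindent{\it Third case: $r_j/d(x_j)\to0$, and $x_0\in\partial\Omega$ if $n<2m$.} Then $d(y_j)/d(x_j)\to1$.
\begin{itemize}
\item If $n>2m$, then $H_j\asymp r_j^{2m-n}$. By Lemma~\ref{lem:blow}(b) with $z_j=y_j$, a subsequence of $r_j^{n-2m}G(x_j,y_j)$ tends to $F_{x_0}(\theta)$ for some $\theta\in\Sph$.
\item If $n=2m$, then $H_j\asymp\log(d(y_j)/r_j)\to\infty$. By Lemma~\ref{lem:log}, $G(x_j,y_j)\asymp H_j$ for large $j$.
\item If $n<2m$, then $H_j\asymp d(x_j)^{2m-n}$. Lemma~\ref{lem:blow}(c), applied at the scale $d(x_j)$ with $X=Y=e_n$, gives $G(x_j,y_j)\asymp H_j$ for large $j$.
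\end{itemize}

In all cases $G(x_j,y_j)/H_j$ and $D_j/H_j$ have bounded subsequences. This proves $|G|\le CH_\Omega$, and also the upper bound in \eqref{main} for any $c_1$.

Assume (A) and (B). By \eqref{GH} and \eqref{g}, we have $g(X,Y)>0$ for all $X\ne Y$ in $\overline\HH$. If the lower bound in \eqref{main} failed for all $c_1$ and $c_2$, there would be points with
\[
G(x_j,y_j)+jD_j<H_j/j .
\]
This is impossible in the first case. In the other two cases it contradicts the fact that $G(x_j,y_j)\ge cH_j$ along a subsequence. So \eqref{main} holds.

Conversely, assume \eqref{main}. Let $x_0\in\partial\Omega$ and $X\ne Y$ in $\overline\HH$. Since $\partial\Omega$ is $C^1$, for any $\rho_j\downarrow0$ there are points
\begin{equation}\label{points}
x_j=x_0+\rho_jX+o(\rho_j),\qquad y_j=x_0+\rho_jY+o(\rho_j)\qquad\text{in }\Omega .
\end{equation}
For them $H_j\asymp\rho_j^{-n}D_j$, so $D_j=o(H_j)$. Now \eqref{main} and Lemma~\ref{lem:blow}(a) give $g(X,Y)>0$. Taking $Y=0$ yields (A).

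If $n>2m$, let $x_0\in\overline\Omega$ and $\theta\in\Sph$. Choose $y_j\to x_0$ in $\Omega$ and $r_j=o(d(y_j))$, and put $x_j=y_j+r_j\theta$. Again $D_j=o(H_j)$, and Lemma~\ref{lem:blow}(b) gives $F_{x_0}(\theta)>0$. This is (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k_{P_x}>0$ for all $x\in\overline\Omega$, then (A) holds by Lemma~\ref{lem:pos}, and (B) holds by that lemma and \eqref{F}. This proves the last assertion of the theorem and sufficiency in (i).

Let $\theta\in\Sph$, and choose a unit vector $\nu\perp\theta$. At a point $x_0$ where $x\cdot\nu$ attains its minimum over $\overline\Omega$, the interior normal is $\nu$. Take the points \eqref{points} with $X=\theta$ and $Y=0$. By Lemma~\ref{lem:blow}(a) and \eqref{gk},
\[
\frac{\rho_j^{\,n}\,G(x_j,y_j)}{D_j}\to\frac{k_P(\theta)}{(m!)^2P(\nu)},\qquad\text{while}\quad H_j\asymp\rho_j^{-n}D_j .
\]
This proves (iii) and necessity in (i). It also shows that the estimates in (ii) imply $k_P\ge0$.

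Finally let $k_P\ge0$. Then $g\ge0$, and $F\ge0$ if $n>2m$, by Lemmas~\ref{lem:pos} and~\ref{lem:G}. Suppose that for some $\varepsilon>0$ there were points with $G(x_j,y_j)<-\varepsilon H_j-jD_j$. We return to the three cases in the previous proof. The first is impossible. In the other two, $\liminf G(x_j,y_j)/H_j\ge0$ along a subsequence, which is a contradiction. This proves (ii).
\end{proof}

\section{Proof of Corollary~\ref{cor}}

Statement (ii) follows from \eqref{kQ} and the additivity of $k_P$. It contains (i), because a positive definite binary form is a product of positive definite quadratic forms. No regularity of the factors with respect to $x$ is needed.

For (iii) we use the following result of \cite{KKYY}: every three-dimensional normed space embeds in $L_0$. In other words, for every norm $N$ on $\R^3$ the distribution $-\mathcal F^{-1}\log N$ is nonnegative away from the origin. Let $P=P_x$ and $N=P^{1/(2m)}$. By assumption and homogeneity, the Hessian of $N^2$ is positive definite away from the origin. For small $\varepsilon>0$ the same is true of the square of $N^{1+\varepsilon}|\xi|^{-\varepsilon}$, so that this function is a norm. Hence, by \eqref{kQ},
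\[
\frac{1+\varepsilon}{2m}\,k_P(\theta)\ge\frac{\varepsilon}{2}\,c_3>0\qquad\text{for all }\theta\in\mathbb S^2,
\]
and Theorem~\ref{thm:main} applies.

For (iv) put $Q_\zeta(\xi)=|\xi'|^2+\zeta\xi_n^2$. By \eqref{kQ}, for $\zeta>0$,
\begin{equation}\label{kz}
-\mathcal F^{-1}(\log Q_\zeta)(x)=c_n\,\zeta^{-1/2}\big(|x'|^2+x_n^2/\zeta\big)^{-n/2}\qquad\text{for }x\ne0 .
\end{equation}
With principal branches, both sides are distributions on $\R^n\setminus\{0\}$ which depend holomorphically on $\zeta\in\mathbb C\setminus(-\infty,0]$. So \eqref{kz} holds for all these $\zeta$. Now $P_b=Q_\zeta Q_{1/\zeta}$ with $2b=\zeta+1/\zeta$. For $b\ge1$ we may take $\zeta>0$, and then $k_{P_b}>0$. For $b=\cos\omega$ with $0<\omega<\pi$ we take $\zeta=e^{i\omega}$ and find
\[
k_{P_b}(x)=2c_n\operatorname{Re}\Big[e^{-i\omega/2}\big(|x'|^2+e^{-i\omega}x_n^2\big)^{-n/2}\Big].
\]
As $x$ varies, the argument of the number in square brackets sweeps out exactly the interval $[-\omega/2,(n-1)\omega/2]$. Hence $k_{P_b}>0$ if and only if $(n-1)\omega<\pi$, and $k_{P_b}$ takes negative values if $(n-1)\omega>\pi$. This proves (iv).

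For (v) let $n\ge3$ and $-1<b<0$. By (iv) and continuity, there is $\theta$ with $\theta_n\ne0$ and $k_{P_b}(\theta)<0$. By \eqref{kz}, $k_{Q_\zeta}(\theta)\to0$ as $\zeta\downarrow0$. So $P=P_bQ_\zeta^{m-2}$ satisfies $k_P(\theta)<0$ for small $\zeta>0$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:pot}}

If such a potential exists, then $k_P>0$ by Theorem~\ref{thm:main}(i). Assume now that $k_P>0$. Let $\varrho\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $d$ near $\partial\Omega$.

\smallskip
\noindent{\it Step 1: a positive eigenfunction.} Let $\mathcal U$ be the set of all functions $u=\varrho^mw$, with $w\in C^\infty(\overline\Omega)$ and $w>0$ on $\overline\Omega$, for which $P(D)u\in\varrho^mC^\infty(\overline\Omega)$. This set is not empty. Indeed, for $c\in C^\infty(\overline\Omega)$ and $q\ge2m$,
\[
P(D)(c\varrho^q)-\frac{(-1)^mq!}{(q-2m)!}\,P(\nabla\varrho)\,c\,\varrho^{q-2m}\in\varrho^{q-2m+1}C^\infty(\overline\Omega),
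\]
and $P(\nabla\varrho)>0$ near $\partial\Omega$. So we can successively choose $c_{2m},\dots,c_{3m-1}$ such that $P(D)(\varrho^m+\sum c_q\varrho^q)$ vanishes to order $m$ on $\partial\Omega$. Cutting off the sum outside a thin boundary layer gives an element of $\mathcal U$.

For $u\in\mathcal U$ put $V_u=-P(D)u/u\in C^\infty(\overline\Omega)$. Under Dirichlet boundary conditions, $A_u=P(D)+V_u$ is self-adjoint in $L^2(\Omega)$ with compact resolvent. Its kernel $\mathcal N_u$ is a finite-dimensional subspace of $\varrho^mC^\infty(\overline\Omega)$ and contains $u$.

\smallskip
\noindent{\it Step 2: simplicity.} Choose $u\in\mathcal U$ with $\|u\|_2=1$ for which $\dim\mathcal N_u$ is minimal. Write $A=A_u$ and $\mathcal N=\mathcal N_u$, and let $\Pi$ be the orthogonal projection onto $\mathcal N$. We show that $\mathcal N=\R u$.

Let $v\in C_c^\infty(\Omega)$. For small $\varepsilon>0$ we have $u_\varepsilon=u+\varepsilon v\in\mathcal U$ and
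\[
V_{u_\varepsilon}=V_u-\varepsilon\,\frac{Av}{u_\varepsilon}.
\]
Every $\varphi\in\mathcal N_{u_\varepsilon}$ therefore satisfies $\|A\varphi\|_2\le C\varepsilon\|\varphi\|_2$, and so $\|\varphi-\Pi\varphi\|_2\le C\varepsilon\|\varphi\|_2$. Thus $\Pi:\mathcal N_{u_\varepsilon}\to\mathcal N$ is injective. By minimality it is bijective. Given $\varphi,\psi\in\mathcal N$, we can therefore find $\varphi_\varepsilon\in\mathcal N_{u_\varepsilon}$ with $\varphi_\varepsilon\to\varphi$ in $L^2(\Omega)$. Then
\[
0=\int_\Omega(A_{u_\varepsilon}\varphi_\varepsilon)\psi\,dx=-\varepsilon\int_\Omega\frac{Av}{u_\varepsilon}\,\varphi_\varepsilon\psi\,dx .
\]
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\int(Av)\,\varphi\psi/u=0$. Since $v$ is arbitrary, $A(\varphi\psi/u)=0$. As $\varphi\psi/u\in\varrho^mC^\infty(\overline\Omega)$, we conclude that $\varphi\psi/u\in\mathcal N$.

So $\{\varphi/u:\varphi\in\mathcal N\}$ is a finite-dimensional algebra of continuous functions. Each of its elements satisfies a polynomial equation, and so takes only finitely many values. Since $\Omega$ is connected, all its elements are constant.

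\smallskip
\noindent{\it Step 3: positivity of the resolvent.} Fix $\mu>0$ such that $R=(A+\mu)^{-1}$ exists. Let $0\le f\in C_c^\infty(\Omega)$ and put $\ell(f)=\int f\,d^m$. All constants below are independent of $f$. By Theorem~\ref{thm:main}(i),
\begin{equation}\label{Rf}
Rf(x)\ge c\int_\Omega H_\Omega(x,y)f(y)\,dy-C\,\ell(f)\,d(x)^m ,
\end{equation}
and this extends to all bounded $f\ge0$. By elliptic regularity, $|R^q(d^m)|\le C_q\,d^m$ for each $q\ge1$. Since $R$ is symmetric, it follows that $|\ell(R^qf)|\le C_q\ell(f)$. We claim that
\begin{equation}\label{Rq}
R^qf\ge-C_q'\,\ell(f)\,d^m\qquad\text{for all }q\ge1 .
\end{equation}
For $q=1$ this is part of \eqref{Rf}. If it holds for some $q$, apply \eqref{Rf} to the nonnegative function $R^qf+C_q'\ell(f)d^m$ to obtain it for $q+1$.

Choose $N$ so large that $R^N$ maps $L^2(\Omega)$ boundedly into $C^m(\overline\Omega)$. Then $|R^Nh|\le C\|h\|_2\,d^m$ for $h\in L^2(\Omega)$, and by duality $\|R^Nf\|_2\le C\ell(f)$. For small $\varepsilon\in(0,\mu/2)$ the operator $A+\varepsilon$ is invertible, and $(A+\varepsilon)^{-1}-\varepsilon^{-1}\Pi$ is bounded in $L^2(\Omega)$ uniformly in $\varepsilon$. The resolvent identity gives
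\[
(A+\varepsilon)^{-1}=\sum_{q=0}^{2N-1}(\mu-\varepsilon)^qR^{q+1}+(\mu-\varepsilon)^{2N}R^N(A+\varepsilon)^{-1}R^N .
\]
By Step 2,
\[
R^N\Pi R^Nf=\mu^{-2N}u\int_\Omega uf\ge c\,\ell(f)\,d^m .
\]
Together with \eqref{Rf} and \eqref{Rq} this yields
\[
(A+\varepsilon)^{-1}f(x)\ge c\int_\Omega H_\Omega(x,y)f(y)\,dy+\Big(\frac c\varepsilon-C\Big)\ell(f)\,d(x)^m,
\]
where $c>0$ and $C$ do not depend on $\varepsilon$. Fix $\varepsilon$ so small that the last term is nonnegative, and put $V=V_u+\varepsilon$. Then the Green function of $P(D)+V$ satisfies $G\ge cH_\Omega$. The upper bound is contained in Theorem~\ref{thm:var}. \hfill$\square$

\end{document}
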